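\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nn}{N\leftrightarrow\bar N}
\newcommand{\taun}{\tau_{N-\bar N}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\begin{center}
{\LARGE\bf Post--Sphaleron Baryogenesis\\[4pt] from Diquark Interference}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\begin{abstract}
We show that one real singlet $S$ and two color sextet diquarks $X,Z$ suffice to generate the baryon asymmetry after the sphalerons decouple. The direct decay $S\to XZZ$ interferes with the cascade $S\to X\bar X\to XZZ$, giving a net baryon number per decay that we obtain in closed form. It exceeds $0.1$ for perturbative couplings, with no mass degeneracy and no second copy of any field. This is seven orders of magnitude above the value attributed to $W^\pm$ loops in the original scenario, whose sum in fact vanishes by CPT. The same couplings produce $S$ from the plasma. For diquarks of 10 and 30 TeV we obtain the observed asymmetry at a temperature of 12 GeV, with a neutron--antineutron oscillation time of $2\times10^9$ s. Under stated conditions, the diquark masses and the oscillation time are bounded from above.
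\end{abstract}

\section{Introduction}

A discovery of neutron--antineutron oscillation \cite{marshak} would strongly affect our understanding of the origin of matter. If its mediators are light, the $\Delta B=2$ interactions and the sphalerons together erase any asymmetry made earlier, including one from leptogenesis \cite{lepto}. The baryon excess must then be created late. Babu, Mohapatra and Nasri \cite{bmn} proposed that it comes from the six quark decay of a light singlet scalar, mediated by color sextet diquarks, after the sphalerons have decoupled. They attributed an asymmetry of about $10^{-8}$ per decay to $W^\pm$ loops. Later versions with quark--lepton unification \cite{bdm,bdfm} use the same loops. In this letter we show that the minimal particle content of Ref.~\cite{bmn} supports a far more efficient mechanism.

The central idea is to take the singlet $S$ heavier than the diquarks, with $M_S>2M_X>4M_Z$. The state $XZZ$ can then be reached in two ways: through a contact coupling, or through $S\to X\bar X$ followed by $\bar X\to ZZ$. The couplings supply a CP violating phase, and the pole of the $\bar X$ propagator supplies the absorptive part. Two--body and three--body widths can be comparable, so their interference is not suppressed by a full loop factor. The resulting asymmetry, Eq.~(\ref{eps}), scales as the square root of $\Gamma(\bar X\to ZZ)/M_X$. It reaches $0.12$ when the total width of $X$ is about one percent of its mass.

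The connection with $\nn$ oscillation is direct, because the asymmetry and the oscillation amplitude are both linear in the $XZZ$ coupling. The large asymmetry also makes the cosmology calculable. The small population of $S$ produced by its own decay couplings is enough, and there is no entropy dilution. The observed asymmetry then limits the diquark masses and the oscillation time, Eqs.~(\ref{massbound}) and (\ref{taubound}).

Several ingredients have appeared before. Late baryogenesis through the decay of a singlet into colored particles goes back to Ref.~\cite{hall}; see also Ref.~\cite{ads}. Resonance widths were used as the source of absorptive parts in top and $B$ decays \cite{soni}. The closest idea is that of Dasgupta, Dev, Kang and Zhang \cite{ddkz}. They pointed out that tree diagrams with unstable mediators can generate an asymmetry in scatterings or three--body decays, and applied this to leptogenesis by scattering. Earlier treatments of baryogenesis from sextet decays introduce a second copy of a diquark \cite{bm12,afw,herrmann,fhh}. Ref.~\cite{fhh} found that, when all the diquarks are light and the oscillation is observable, washout defeats those decays even for maximal CP violation. Other late mechanisms tied to $\nn$ oscillation use two Majorana fermions \cite{dm,gswz} or an Affleck--Dine condensate \cite{mo}. The present work differs in two respects. (i) A single real singlet added to the two diquarks that mediate the oscillation gives an asymmetry of order $0.1$, with no degeneracy and no phase in the Yukawa couplings. (ii) The mechanism works with both diquarks light and the oscillation observable, starting from a plasma that contains no $S$.

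\section{Two diquarks, a singlet and $\nn$ oscillation}

We use the $(X,Z)$ version of the model of Ref.~\cite{bmn}. The fields $X$ and $Z$ are color sextet, $SU(2)_L$ singlet scalars with the quantum numbers of $dd$ and $ud$, and both carry $B=2/3$. We write them as symmetric color matrices, with $X^\dagger X=\sum_{\alpha\beta}|X_{\alpha\beta}|^2$. The singlet $S$ is real and is measured from its vacuum value. The interactions are
\begin{align}
-{\cal L}_I={}&\Big[\frac{h_{ij}}{2}Xd^c_id^c_j+g_{ij}Zu^c_id^c_j+(\mu+\lambda S)\,{\cal O}+{\rm h.c.}\Big]
+S\big(aX^\dagger X+a_ZZ^\dagger Z+a_\Phi\Phi^\dagger\Phi\big),\label{lag}\\
{\cal O}={}&\tfrac12\,\epsilon^{\alpha\beta\gamma}\epsilon^{\alpha'\beta'\gamma'}X_{\alpha\alpha'}Z_{\beta\beta'}Z_{\gamma\gamma'}\equiv\sum_{A=1}^6X_AJ_A ,\nonumber
\end{align}
where $\Phi$ is the Higgs doublet and $X_A$ are canonically normalized color components. The phase
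\[
\phi=\arg(\lambda\mu^*)
\]
cannot be removed by rephasing the fields. In Ref.~\cite{bmn} one has $\mu=\lambda\langle S\rangle$, so that $\phi=0$. Here $\mu$ and $\lambda$ are independent, as the standard model gauge symmetry allows. The case of spontaneously broken $B$ is treated at the end of Sec.~3.

The couplings of $S$ will be very small. This is technically natural, since $S$ decouples when they vanish. We neglect terms with higher powers of $S$, which are induced only at higher order in these couplings.

We also take $|\mu|\le M_X$, for which a modest quartic coupling keeps color unbroken. To see this, set $x^2=X^\dagger X$ and $z^2=Z^\dagger Z$. Since ${\cal O}={\rm Tr}(X\,{\rm adj}\,Z)$, we have $|{\cal O}|\le xz^2/\sqrt3$. The combination $M_X^2x^2-2|\mu|xz^2/\sqrt3+\kappa_Zz^4$ is nonnegative for $\kappa_Z\ge|\mu|^2/3M_X^2$.

The diquark $X$ has two decay modes of different baryon number, $dd$ and $\bar Z\bar Z$. Let $\Pi_q(s)$ and $|\mu|^2\Pi_Z(s)$ be their one loop contributions to the inverse propagator, with real parts subtracted on shell:
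\begin{equation}
D(s)^{-1}=s-M_X^2+\Pi_q(s)+|\mu|^2\Pi_Z(s).\label{prop}
\end{equation}
The operator multiplying $X_{11}$ is $J=Z_{22}Z_{33}-\frac12\zeta^2$, where $\zeta=\sqrt2Z_{23}$ is canonical. The color sum for the $\bar Z\bar Z$ mode is therefore $1+\frac12=\frac32$, including the factor for identical particles. Neglecting quark masses,
\begin{equation}
w_q(s)\equiv{\rm Im}\,\Pi_q=\frac{{\rm Tr}(h^\dagger h)\,s}{32\pi},\qquad
w_Z(s)\equiv{\rm Im}\,\Pi_Z=\frac{3\,\beta(s;M_Z,M_Z)}{32\pi},\label{w}
\end{equation}
where $\beta(s;m_1,m_2)=[1-(m_1+m_2)^2/s]^{1/2}[1-(m_1-m_2)^2/s]^{1/2}$. We abbreviate $\beta_Z=\beta(M_X^2;M_Z,M_Z)$ and $\beta_S=\beta(M_S^2;M_X,M_X)$. On shell $M_X\Gamma_X=w_q+|\mu|^2w_Z$, and the branching ratio into quarks is
\begin{equation}
B_q=\frac{{\rm Tr}(h^\dagger h)}{{\rm Tr}(h^\dagger h)+3\beta_Z|\mu|^2/M_X^2}.\label{Bq}
\end{equation}
The lighter diquark decays by $Z\to ud$, which conserves $B$.

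Integrating out $X$ and $Z$ gives the operator ${\cal O}^2_{RRR}=(ud)(ud)(dd)T^{SSS}$ of Ref.~\cite{lattice}. Its coefficient has magnitude $G_{N-\bar N}/16$, where
\begin{equation}
G_{N-\bar N}=\frac{|\mu\,h_{11}g_{11}^2|}{M_X^2M_Z^4}.
\end{equation}
One factor $1/4$ comes from the two factors $1/2$ in Eq.~(\ref{lag}), and the other from the four terms in the color tensor $T^{SSS}$. We use the following results quoted in Ref.~\cite{lattice} for the $RRR$ operators:
\[
{\cal O}^2-{\cal O}^1=3{\cal O}^3,\qquad
\langle\bar N|{\cal O}^1+4{\cal O}^2|N\rangle=0,\qquad
|\langle\bar N|4{\cal O}^3|N\rangle|=26(7)\times10^{-5}\GeV^6 .
\]
The second holds in the isospin limit. The third is the lattice value at a renormalization scale of 700 TeV, and it is about 10\% larger at 10 TeV. Thus $\langle{\cal O}^2\rangle=\frac35\langle{\cal O}^3\rangle$, and
\begin{equation}
\taun\simeq2.7\times10^9\ {\rm s}\ \left(\frac{10^{-28}\GeV^{-5}}{G_{N-\bar N}}\right).\label{tau}
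\end{equation}
The Super--Kamiokande limit is $\taun>4.7\times10^8$ s \cite{sk}. Planned searches aim at $10^9$--$10^{10}$ s \cite{gswz,ess}.

Flavor constraints are easily met. Take $h={\rm diag}(h_{11},0,h_{33})$ in the mass basis, with $g_{11}$ the only nonzero entry of $g$. Among the meson mixing bounds tabulated in Ref.~\cite{bdfm}, the only one that then applies is $|h_{11}h_{33}|\le2.75\times10^{-5}(M_X/{\rm TeV})^2$.

\section{Origin of the baryon excess}

We first identify the lowest order at which an asymmetry can appear. Set $\mu=0$, and work to second order in the couplings of $S$ but exactly in all other interactions. These other interactions conserve $B$, so the widths into states with $B=\pm2$ are
\begin{equation}
\Gamma_+=\frac{|\lambda|^2}{2M_S}\sum_n(2\pi)^4\delta^4(p-p_n)\,|\langle n|{\cal O}^\dagger(0)|0\rangle|^2,\qquad
\Gamma_-=\Gamma_+\big|_{{\cal O}^\dagger\to{\cal O}} .
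\end{equation}
The sum runs over a complete set of states, so it is the same for in and out states. CPT is antiunitary, preserves the vacuum and the four--momentum, and exchanges ${\cal O}(0)$ with ${\cal O}^\dagger(0)$. Hence $\Gamma_+=\Gamma_-$.

This is the theorem of Nanopoulos and Weinberg \cite{nw}. Ref.~\cite{bmn} argued that it does not apply because the singlet has no definite baryon number (see also Ref.~\cite{bdfm}). The argument above never assigns one. The $W^\pm$ loop diagrams contain no insertion of $\mu$, so their contributions cancel when all cuts and final states are summed. First order in $\mu$ is therefore the lowest order available \cite{bgm}, and we will find an asymmetry at that order.

Next we determine when $S$ decays. From now on $M_S>2M_X>4M_Z$. At leading order $\Gamma_S=\Gamma_2+\Gamma_3+\Gamma_0$. Here $\Gamma_2$ is the width into $X\bar X$, $\Gamma_3$ is the contact width into $XZZ$ plus $\bar X\bar Z\bar Z$, and $\Gamma_0$ collects the modes due to $a_Z$ and $a_\Phi$. Two--body phase space and Eq.~(\ref{w}) give
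\begin{equation}
\Gamma_2=\frac{3a^2\beta_S}{8\pi M_S},\qquad
\Gamma_3=2\cdot\frac{6|\lambda|^2}{16\pi M_S}\int\frac{ds}{\pi}\,w_Z(s)\,\beta(M_S^2;\sqrt s,M_X)
=\frac{9|\lambda|^2M_S}{128\pi^3}F_d ,\label{widths}
\end{equation}
where, with $y_0=4M_Z^2/M_S^2$ and $y_\pm=(1\pm M_X/M_S)^2$,
\begin{equation}
F_d=\int_{y_0}^{y_-}dy\,\sqrt{(y-y_0)(y_--y)}\,\sqrt{y_+/y-1}.
\end{equation}
The first square root is a semicircular weight of area $\frac\pi8(y_--y_0)^2$. With this weight the mean of $1/y$ is $4/(\sqrt{y_0}+\sqrt{y_-})^2$. The second square root is convex for $y\le3y_+/4$, which covers the integration range whenever $y_-\le 3y_+/4$. In that case the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}
\sqrt{\frac{2y_+}{y_0+y_-}-1}\ \le\ \frac{8F_d}{\pi(y_--y_0)^2}\ \le\ \sqrt{\frac{4y_+}{(\sqrt{y_0}+\sqrt{y_-})^2}-1}.\label{Fd}
\end{equation}
We define the decay temperature by $\Gamma_S=H(T_d)$, with $H=1.66\,g_*^{1/2}T^2/M_{Pl}$ and $M_{Pl}=1.22\times10^{19}$ GeV. The decay is post--sphaleron if $T_d$ lies below $T_{\rm sph}\simeq132$ GeV \cite{sph}.

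We now calculate the asymmetry. Rephase $X$ so that $\mu>0$, and write $\lambda=\lambda_R+i\lambda_I$. To respect unitarity we treat $X$ as unstable and keep only its decay products in the final state. The couplings $a$ and $\lambda$ then produce one pair with the gauge charges of $X$ ($dd$ or $\bar Z\bar Z$) and one with those of $\bar X$ ($\bar d\bar d$ or $ZZ$). Of the four combinations, only $dd\,ZZ$ and $\bar d\bar d\,\bar Z\bar Z$ carry baryon number, $B=\pm2$. Let $t$ and $s$ be the squared masses of the quark pair and the diquark pair. The two widths are
\begin{equation}
\Gamma_\pm=\frac{3}{8\pi M_S}\int\frac{ds\,dt}{\pi^2}\,\beta(M_S^2;\sqrt s,\sqrt t)\,w_Z(s)\,w_q(t)\,|D(t)|^2\,|A_\pm|^2 ,\label{Gpm}
\end{equation}
where
\begin{equation}
A_+=\lambda^*+\mu D(s)\big[a-\lambda^*\mu\,\Pi_Z(s)-\lambda\mu\,\Pi_Z(t)\big],\qquad
A_-=A_+\big|_{\lambda\leftrightarrow\lambda^*}.\label{amp}
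\end{equation}
The four terms in $A_+$ are:
\begin{itemize}
\item the contact decay $S\to XZZ$;
\item the cascade $S\to X\bar X$, $\bar X\to ZZ$;
\item the contact decay followed by $ZZ\to\bar X\to ZZ$;
\item the conjugate contact decay $S\to\bar X\bar Z\bar Z$, followed by $\bar Z\bar Z\to X$ and $\bar X\to ZZ$.
\end{itemize}
Together with Eq.~(\ref{prop}), they sum all chains of $dd$ and $ZZ$ bubbles. The last two terms must be kept because $\mu^2\Pi_ZD$ is of order one on resonance. The coupling $a_Z$ adds a real, nonresonant term to $A_\pm$, which affects the asymmetry only at higher order.

Put $Q=s-M_X^2+\Pi_q(s)$, so that $D(s)^{-1}=Q+\mu^2\Pi_Z(s)$. Then Eq.~(\ref{amp}) becomes $A_\pm=D(s)(E_1\mp i\lambda_IE_2)$, with
\[
E_1=\mu a+\lambda_R\big[Q-\mu^2\Pi_Z(t)\big],\qquad E_2=Q+\mu^2\Pi_Z(t).
\]
The difference of the squared amplitudes is $4\lambda_I|D(s)|^2\,{\rm Im}(E_1^*E_2)$, that is,
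\begin{equation}
|A_+|^2-|A_-|^2=4\lambda_I\mu\,|D(s)|^2\Big\{a\big[w_q(s)+\mu^2w_Z(t)\big]+2\lambda_R\mu\,{\rm Im}\big[Q^*\Pi_Z(t)\big]\Big\}.\label{diff}
\end{equation}

For a narrow $X$ away from the thresholds, $|D|^2\to\pi\delta(s-M_X^2)/M_X\Gamma_X$. In the first term of Eq.~(\ref{diff}) the square bracket then equals $M_X\Gamma_X$. The $s$ integral in Eq.~(\ref{Gpm}) gives $w_Z(M_X^2)$, and the $t$ integral gives $B_q$.

The second term contains $w_Z(t)\,{\rm Re}\,Q-w_q(s)\,{\rm Re}\,\Pi_Z(t)$, which vanishes at $s=t=M_X^2$. Its principal value remainder amounts to a one loop shift of $a$, of order $\lambda_R\mu w_Z$. It is absent altogether for $\phi=\pm\pi/2$.

The net baryon number per decay, $\epsilon_B=2(\Gamma_+-\Gamma_-)/\Gamma_S$, is therefore given at leading order by
\begin{equation}
\boxed{\ \epsilon_B\,\Gamma_S=\frac{9}{32\pi^2}\,\frac{a\,{\rm Im}(\lambda\mu^*)}{M_S}\,\beta_S\,\beta_Z\,B_q\ }.\label{main}
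\end{equation}
It vanishes for $\mu=0$, as the theorem requires. It also vanishes for $h=0$, where $X$ has a single decay mode. Eliminating $a$ and $|\lambda|$ with Eq.~(\ref{widths}), for $a>0$, we obtain
\begin{equation}
\epsilon_B=\sqrt{\frac{3\beta_S}{F_d}}\;\beta_ZB_q\,\frac{|\mu|}{M_S}\,\frac{\sqrt{\Gamma_2\Gamma_3}}{\Gamma_S}\,\sin\phi .\label{eps}
\end{equation}
The overall size of the couplings of $S$ has dropped out, so a long lifetime costs nothing in $\epsilon_B$. The maximum is attained at $\Gamma_2=\Gamma_3$, $\Gamma_0=0$ and $\phi=\pi/2$:
\begin{equation}
\epsilon_B^{\rm max}=\sqrt{\frac{8\pi\beta_S\beta_Z}{F_d}}\;B_q\,\frac{\sqrt{M_X\,\Gamma(X\to\bar Z\bar Z)}}{M_S}.
\end{equation}

It remains to find the abundance of $S$. We assume radiation domination from a temperature well above $M_S$, with no $S$ present initially. The diquarks are kept in equilibrium by QCD, and $S$ freezes in \cite{freezein}. With Maxwell--Boltzmann statistics, inverse decays and $2\to2$ scatterings have reaction densities
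\[
\gamma_{\rm inv}=\frac{M_S^2T\,\Gamma_S}{2\pi^2}K_1\Big(\frac{M_S}{T}\Big),\qquad
\gamma_{\rm sc}=\frac{T}{512\pi^5}\sum|{\cal M}|^2\int ds\,\sqrt s\,\beta_{\rm in}\beta_{\rm out}K_1\Big(\frac{\sqrt s}{T}\Big).
\]
The leading scatterings are $ZZ\to S\bar X$ and $XZ\to S\bar Z$, with $\sum|{\cal M}|^2=9|\lambda|^2$ and $18|\lambda|^2$, together with their conjugates. Let $\eta_S$ and $\eta_B$ denote number densities divided by the entropy density. Then $\eta_S=45M_{Pl}/(2\pi^2\,1.66\,g_*^{3/2})\int dT\,\gamma/T^6$. Using $\int_0^\infty x^3K_1(x)\,dx=3\pi/2$, we find
\begin{equation}
\eta_S=C\,\frac{M_{Pl}}{M_S^2}\Big(\Gamma_S+\frac{F_s}{F_d}\Gamma_3\Big),\qquad
C=\frac{135}{8\pi^3\,1.66\,g_*^{3/2}}\simeq2.2\times10^{-4}\label{etaS}
\end{equation}
for $g_*\simeq130$, where
\[
F_s=M_S\int\frac{ds}{s^{3/2}}\Big[\beta(s;M_Z,M_Z)\beta(s;M_S,M_X)+2\beta(s;M_X,M_Z)\beta(s;M_S,M_Z)\Big]
\]
and each term is integrated from its threshold.

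For an upper bound on $F_s$, use $\beta_{\rm in}\le1$ and $\beta_{\rm out}\le1-M_S^2/s$. For a lower bound, use $\beta\ge1-(m_1+m_2)^2/s$. The resulting integrals are elementary:
\begin{equation}
\frac{4M_S}{3(M_S+M_X)}\Big[1-\frac{4M_Z^2}{5(M_S+M_X)^2}\Big]+\frac{8M_S}{3(M_S+M_Z)}\Big[1-\frac{(M_X+M_Z)^2}{5(M_S+M_Z)^2}\Big]\le F_s\le4 .\label{Fs}
\end{equation}

The reactions that produce $S$ also generate an asymmetry, which tends to cancel the one from its decay \cite{hook}. Here the $\Delta B=2$ interactions remove it, because they stay in equilibrium until after production has ended. Consider the temperature $T_1=M_X/15$. Since $M_S/T_1>30$, less than $10^{-9}$ of the production occurs later. At $T_1$ the reaction $dd\leftrightarrow X\leftrightarrow\bar Z\bar Z$ still proceeds at a rate of order
\begin{equation}
\Gamma_w\sim\frac{3}{\pi^2}\Big(\frac{M_X}{T}\Big)^2K_1\Big(\frac{M_X}{T}\Big)\,\Gamma_XB_q(1-B_q)\simeq7\times10^{-6}\,\Gamma_XB_q(1-B_q).\label{wash}
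\end{equation}
We require this rate, and the analogous rate for $Z\leftrightarrow ud$, to be much larger than $H(T_1)$. The early $B-L$ asymmetry then relaxes to zero.

By the time $S$ decays, washout has stopped. Reactions that need a real diquark are suppressed by $e^{-M_Z/T}$. Those with virtual diquarks have rates of order $|\mu h g^2|^2T^{11}/M_X^4M_Z^8$. When both are slow, the final asymmetry is
\begin{equation}
\eta_B=\epsilon_B\,\eta_S .\label{etaB}
\end{equation}

As an example, take $a_Z=a_\Phi=0$ and
\begin{equation}
\begin{gathered}
(M_Z,M_X,M_S)=(10,30,90)\TeV,\quad\mu=10\TeV,\quad a=10\ {\rm keV},\quad\lambda=1.6\times10^{-9}\,i,\\
h_{33}=1,\qquad h_{11}=10^{-3},\qquad g_{11}=10^{-2}.
\end{gathered}\label{bench}
\end{equation}
Then $\beta_S=\beta_Z=0.745$, $B_q=0.80$ and $\Gamma_X/M_X=0.012$. Eqs.~(\ref{Fd}) and (\ref{Fs}) give $0.152\le F_d\le0.174$ and $3.3\le F_s\le4$. The widths are $\Gamma_2=9.9\times10^{-17}$ GeV and $\Gamma_3=(7.9\text{--}9.1)\times10^{-17}$ GeV, while $\epsilon_B\Gamma_S=2.25\times10^{-17}$ GeV. It follows that
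\begin{equation}
\epsilon_B\simeq0.12,\qquad T_d\simeq12\GeV,\qquad\eta_B=(7.6\text{--}9.6)\times10^{-11},\qquad\taun\simeq2\times10^9\ {\rm s}.
\end{equation}
The range in $\eta_B$ reflects only the bounds on $F_d$ and $F_s$. The observed value is $8.7\times10^{-11}$ \cite{planck}.

This point meets all the conditions above:
\begin{itemize}
\item Both erasure rates exceed $10^7H$ at $T_1$.
\item Below $T_{\rm sph}$ we have $e^{-M_Z/T}<e^{-75}$. The rate due to virtual diquarks would be at most of order $10^{-5}H$ even with Yukawa couplings of order one.
\item The fraction of $S$ that decays above $T_{\rm sph}$ is $\Gamma_S/2H(T_{\rm sph})\simeq0.4\%$.
\item At $T_d$, $S$ carries about $10^{-5}$ of the energy density, so its decay causes no dilution.
\item The product $h_{11}h_{33}$ is 25 times below the flavor bound.
\end{itemize}

The example belongs to a continuous family. Multiply the masses and $\mu$ by $\xi$, $\lambda$ by $\xi^{1/2}$, and $a$ by $\xi^{3/2}$. This leaves $\epsilon_B$ and $\eta_B$ unchanged, with $T_d\propto\xi$ and $\taun\propto\xi^5$. For $\xi=0.4$ one has $M_Z=4$ TeV and $T_d\simeq5$ GeV. The first family couplings $h_{11}=g_{11}=10^{-3}$ used in Ref.~\cite{bmn} then give $\taun\simeq2\times10^9$ s.

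We can now bound the diquark masses and the oscillation time. To stay clear of the threshold for $S\to X\bar X$, consider $M_S\ge3M_X$, with any $M_Z<M_X/2$. At fixed $M_S$, $F_d$ decreases with $M_X$ and with $M_Z$. It is therefore smallest at $M_X=2M_Z=M_S/3$, where Eq.~(\ref{Fd}) gives $F_d>0.1$. Hence $F_s/F_d<40$. With $b=\Gamma_3/\Gamma_S$ we also have
\[
\frac{\sqrt{\Gamma_2\Gamma_3}}{\Gamma_S}(1+40b)\le\sqrt{b(1-b)}\,(1+40b)\le\frac12+40\cdot\frac{3\sqrt3}{16}<13.5 .
\]
Since $g_*(T_d)\le106.75$, we have $\Gamma_SM_{Pl}\le17.2\,T_d^2$. Combining Eqs.~(\ref{eps}), (\ref{etaS}) and (\ref{etaB}),
\begin{equation}
\eta_B\le\sqrt{30}\times13.5\times17.2\,C\,\frac{\beta_Z|\mu|T_d^2}{M_S^3}\simeq0.28\,\frac{\beta_Z|\mu|T_d^2}{M_S^3}.
\end{equation}
Any residual washout only lowers $\eta_B$. The observed asymmetry thus requires $\beta_Z|\mu|/M_X^3\ge r$, where $r\simeq8.4\times10^{-9}/T_d^2$. With $|\mu|\le M_X$ this gives $M_X^2\le\beta_Z/r$, so that
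\begin{equation}
2M_Z<M_X\lesssim1.1\times10^3\TeV\ \Big(\frac{T_d}{100\GeV}\Big).\label{massbound}
\end{equation}
Next use $M_Z^2=M_X^2(1-\beta_Z^2)/4$ to write
\[
\frac{G_{N-\bar N}}{|h_{11}g_{11}^2|}=\frac{16|\mu|}{M_X^6(1-\beta_Z^2)^2}
\ge\frac{16\,r}{\beta_ZM_X^3(1-\beta_Z^2)^2}
\ge\frac{16\,r^{5/2}}{\beta_Z^{5/2}(1-\beta_Z^2)^2}\ge139\,r^{5/2}.
\]
The last denominator is largest at $\beta_Z^2=5/13$. Eq.~(\ref{tau}) then yields
\begin{equation}
\taun\lesssim\frac{3\times10^9\ {\rm s}}{|h_{11}g_{11}^2|}\,\Big(\frac{T_d}{100\GeV}\Big)^5 .\label{taubound}
\end{equation}

Four further remarks are in order.

(i) Our results are of leading order. They neglect relative corrections of order $\Gamma_X/M_X$, loop corrections to the vertices, and, in Eq.~(\ref{etaS}), quantum statistics and gluon induced scatterings. For $\cos\phi\neq0$ there is also a CP even interference term in $\Gamma_S$, of relative order $|\mu|\cos\phi/M_S$. QCD corrections for sextets are expected to be tens of percent. In the example they can be absorbed by rescaling $a$ and $\lambda$ together. The coefficient in Eq.~(\ref{taubound}) scales as the $5/2$ power of the predicted asymmetry, so it is uncertain by a factor of a few.

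(ii) Eqs.~(\ref{massbound}) and (\ref{taubound}) assume the thermal history described above, $M_S\ge3M_X$ and $|\mu|\le M_X$. A primordial population of $S$ would relax them. They also leave room for heavier versions in which $S$ decays before the sphalerons decouple. Unlike the limit $\taun\le5\times10^{10}$ s of Ref.~\cite{bdfm}, which relies on the $W^\pm$ loop asymmetry and on a flavor texture, Eq.~(\ref{taubound}) retains the first family couplings as free parameters.

(iii) The mechanism does not need $S$ to decay mainly into diquarks. The product $\epsilon_B\Gamma_S$ is independent of $\Gamma_0$. By Eq.~(\ref{etaS}), $\eta_B\ge C M_{Pl}\,\epsilon_B\Gamma_S/M_S^2$ for any $\Gamma_0$ that keeps the decay late. Decays into Higgs bosons reduce $\epsilon_B$, but their inverse increases $\eta_S$.

(iv) The same interference operates when $B$ is broken spontaneously, so that $\phi=0$, provided the third sextet $Y\sim uu$ of Ref.~\cite{bmn} is present. Let $P_A=\partial\big(\frac12\epsilon\epsilon\,YXX\big)/\partial X_A$, and add to the potential the terms $\frac12\mu_1X_AP_A+\kappa P_AJ_A^\dagger+{\rm h.c.}$ The quartic coupling $\kappa$ conserves $B$.

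For $M_Y>2M_X$, the decay $Y\to\bar X\bar X$ has width $3\beta_Y|\mu_1|^2/32\pi M_Y$, where $\beta_Y=\beta(M_Y^2;M_X,M_X)$. All final states of $Y$ decay have $B=2/3$, except $\bar d\bar d\bar d\bar d$ and $ZZZZ$, which differ from this value by $-2$ and $+2$. They occur with weights $B_q^2$ and $(1-B_q)^2$. Summing bubbles as in Eq.~(\ref{amp}), the coupling $\mu_1$ is replaced on the double pole by $\mu_1-2i\kappa\mu w_Z$ and $\mu_1+2i\kappa w_q/\mu^*$, respectively.

With $I={\rm Im}(\mu_1^*\kappa\mu)$, the squares of these couplings differ between $Y$ and $\bar Y$ by $8w_ZI$ and $-8w_qI/|\mu|^2$. The total widths of $Y$ and $\bar Y$ are equal, and $(1-B_q)w_q=B_q|\mu|^2w_Z$. Each $Y\bar Y$ pair from the decay of $S$ therefore yields the baryon number
\begin{equation}
\epsilon_{Y\bar Y}=-\frac{9\,\beta_Y\beta_ZB_q}{64\pi^2}\,\frac{{\rm Im}(\mu_1^*\kappa\mu)}{M_Y\Gamma_Y}.
\end{equation}
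This phase survives when $\mu_1$ and $\mu$ are both proportional to $\langle S\rangle$. The abundance of $S$ in that case depends on the symmetry breaking sector, which we have not analyzed.

\section{Conclusion}

One real singlet and the two sextets that mediate $\nn$ oscillation can account for the baryon asymmetry at temperatures well below sphaleron decoupling. The interference of a contact decay with a diquark cascade gives more than $0.1$ units of baryon number per decay, in a way consistent with CPT and unitarity. The singlet is produced by the couplings through which it decays, and the $\Delta B=2$ interactions erase the asymmetry left by its production. The examples given have diquark masses of 4 to 30 TeV and oscillation times within the range of planned experiments.

\end{document}
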